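# A short proof of small cap decoupling for the paraboloid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the small cap decoupling theorem of Guth, Maldague and Oh, in every dimension and in its full range, endpoints included. The only input beyond textbook analysis is the non-endpoint multilinear Kakeya inequality. We quote no decoupling or restriction theorem, and we use no wave packets.

## 1. Introduction

Let $n\ge2$, $d=n-1$ and $R\ge1$. Let $\mathcal N$ be the $R^{-1}$-neighbourhood of the paraboloid $\{(\xi',|\xi'|^2):\xi'\in[-1,1]^d\}$. Given $\alpha\in[\frac12,1]^d$, put $|\alpha|=\sum_j\alpha_j$, and cut $\mathcal N$ into the caps $\gamma$ lying over the boxes of the grid $\prod_jR^{-\alpha_j}\mathbb Z$. Define $\widehat{P_\gamma F}=1_\gamma\widehat F$. The *spectrum* of a function is the support of its Fourier transform.

**Theorem 1 (Guth–Maldague–Oh [GMO, Theorem 1.1]).** *Let $\frac{n-1}2\le|\alpha|\le\frac n2$, $2\le p\le2+\frac2{|\alpha|}$ and $\epsilon>0$. If $F$ has spectrum in $\mathcal N$, then*
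$$\|F\|_p\le C_{p,\epsilon}R^{|\alpha|(\frac12-\frac1p)+\epsilon}\Big(\sum_\gamma\|P_\gamma F\|_p^p\Big)^{1/p}.$$

### Previous work

The case $|\alpha|=\frac{n-1}2$ is the $\ell^p$ form of the Bourgain–Demeter decoupling theorem [BD1]. The case $n=2$ is due to Demeter, Guth and Wang [DGW]. It was reproved and sharpened by Fu, Guth and Maldague [FGM], and by Johnsrude [J], who obtained a logarithmic loss.

For $n\ge3$, the only proof we know is that of [GMO]. Recent preprints announce sharp local smoothing and square function estimates in all dimensions (see [Sq] and the account in [W]). Nothing from them is used here.

### What is new

The contribution is the proof. We claim no new range of exponents. The table compares the ingredients.

| Used in [GMO] | Used here |
|---|---|
| Bourgain–Demeter decoupling [BD1] | Not quoted; its $\ell^p$ form is proved as a special case |
| Refined decoupling [GIOW] | Not used |
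| Multilinear restriction [BCT] | Only the Kakeya inequality from which it is derived |
| Refined flat decoupling [DGW] | Only interpolation between $L^2$ and $L^\infty$ |
| Wave packets and three rounds of pigeonholing | Not used |
| An incidence estimate for tubes | Only its underlying count of caps in a slab |
| Broad–narrow reduction | Kept, and proved in full |

Any proof of Theorem 1 must prove or quote $\ell^p$ decoupling. We show that the Bourgain–Demeter iteration proves all of Theorem 1 once one step is changed.

That iteration applies Hölder's inequality to a sum over $\sigma^d$ caps of width $1/\sigma$. For canonical caps, parabolic rescaling repays the factor $\sigma^d$. For small caps it repays only $\sigma^{d-\theta}$, where $\theta=2|\alpha|-d$.

We first split $|F|^2$ into Littlewood–Paley pieces. Only $\sigma^{d-1}$ caps contribute to a given frequency of size $1/\sigma$. Interpolation therefore lowers the cost from $\sigma^d$ to $\sigma^{d-\theta}$ whenever $0\le\theta\le1$, which is exactly the hypothesis of Theorem 1. This is Lemma 7.

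We also work with Hilbert-valued functions. Averaged square functions then belong to the class being studied (Lemma 4), so no local orthogonality lemma is needed.

### Credits

The broad–narrow argument is due to Bourgain and Guth [BG]. The iteration and "ball inflation" come from [BD1, BDG, BD2]; see also [GZ]. The overlap count in Lemma 7 is the basic observation of the high–low method [GSW, GMW]; compare [GMO, Lemma 3.6]. For the parabola, a frequency decomposition of $|F|^2$ followed by $L^2$–$L^\infty$ interpolation also appears in [DFGGL], as described in [LY]. Pointwise factorization by the three lines lemma goes back to Calderón [C].

### Quoted results

**Multilinear Kakeya** ([BCT]; a short proof from the Loomis–Whitney inequality, with weights and general $\nu$, is in [G, §§1–2]). *For $1\le i\le n$, let $h_i$ be a finite nonnegative combination of indicators of $1$-neighbourhoods of lines in $\mathbb R^n$, with coefficients summing to $W_i$. Suppose $|\det(v_1,\dots,v_n)|\ge\nu>0$ whenever each $v_i$ is the unit direction of a line of $h_i$. Then, for every cube $Q$ of side $\rho\ge1$,*
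$$\int_Q\prod_{i=1}^nh_i^{1/d}\le C_{n,\epsilon}\,\nu^{-C(n)}\rho^\epsilon\prod_{i=1}^nW_i^{1/d}.\tag{1}$$

**Three lines lemma** ([SW, Ch. V, Lemma 4.2] and Jensen's inequality). *For $0<\beta<1$ there is a probability measure $\mu$ on $\mathbb R$ with the following property. If $\Phi$ is bounded and continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside, then*
$$|\Phi(\beta)|\le\Big(\sup_y|\Phi(\mathrm iy)|\Big)^{1-\beta}\Big(\int|\Phi(1+\mathrm iy)|\,d\mu(y)\Big)^\beta.\tag{2}$$

We also use the Plancherel and Riesz–Thorin theorems, which hold for Hilbert-valued functions.

## 2. Set-up

We first restate the theorem in a form preserved by rescaling. Write $\xi=(\xi',\xi_n)$. For $c\in\mathbb R^d$, the height above the tangent plane at $c$ is
$$L_c(\xi)=\xi_n-2c\cdot\xi'+|c|^2=(\xi_n-|\xi'|^2)+|\xi'-c|^2.\tag{3}$$

Fix $C_0\ge1$. An **$R$-family** consists of:

- lengths $0<\ell_1,\dots,\ell_d\le R^{-1/2}$;
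- a set of *centres* $\Lambda\subset[-C_0,C_0]^d$, any two of which differ by at least $\ell_j$ in the $j$th coordinate for some $j$;
- a separable Hilbert space $H$ and functions $F_c\in L^p(\mathbb R^n;H)$, $c\in\Lambda$, with spectra in the parallelepipeds
$$\gamma_c=\{\xi:\ |\xi_j-c_j|\le C_0\ell_j\ (j\le d),\ \ |L_c(\xi)|\le C_0/R\}.$$

Put $N=(\ell_1\cdots\ell_d)^{-1}$ and $F=\sum_cF_c$. We also denote the family itself by $F$.

**Theorem 2.** *Let $\frac d2\le a\le\frac{d+1}2$ and $2\le p\le2+\frac2a$. Every $R$-family satisfies*
$$\|F\|_p\le C_\epsilon R^\epsilon\,(N+N^2R^{-a})^{\frac12-\frac1p}\Big(\sum_c\|F_c\|_p^p\Big)^{1/p},$$
*where $C_\epsilon$ depends only on $\epsilon,d,a,p,C_0$.*

To deduce Theorem 1, assume that its right side is finite. Take $a=|\alpha|$, $\ell_j=R^{-\alpha_j}$ and $F_c=P_\gamma F$, where $c$ is the lower corner of the box under $\gamma$. By (3), this is an $R$-family if $C_0=C_0(n)$ is large. Moreover $N+N^2R^{-a}=2R^{|\alpha|}$.

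**Conventions.** Constants in $\lesssim$ and $O(\cdot)$ depend only on $d,a,p,C_0$. We write $X\lessapprox Y$ if $X\le C_\epsilon R^\epsilon Y$ for every $\epsilon>0$. Exponents called $C$ depend only on $n$.

We prove Theorem 2 by induction on $d$. If $d\ge2$, we assume it in dimension $d-1$ for every $C_0$. This assumption is used only in §5.

### Reduction to the endpoint

Let $\Pi_c$ be a Fourier multiplier equal to $1$ near $\gamma_c$ and supported in $2\gamma_c$, obtained from a fixed smooth bump by an affine map. The kernels have bounded $L^1$ norms, and the sets $2\gamma_c$ have bounded overlap. So the operator $(f_c)\mapsto\sum\Pi_cf_c$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, and norm $O(\#\Lambda)$ from $\ell^\infty L^\infty$ to $L^\infty$. Interpolation gives
$$\|F\|_p\lesssim(\#\Lambda)^{1-\frac2p}\Big(\sum_c\|F_c\|_p^p\Big)^{1/p}.\tag{4}$$

Theorem 2 at $p=2+\frac2a$, with $2C_0$ in place of $C_0$, bounds the same operator. Interpolating that bound with the $L^2$ bound gives all smaller $p$. Hence we fix
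$$p=2+\tfrac2a,\qquad q=\tfrac p2,\qquad q'=a+1,\qquad\theta=2a-d\in[0,1].$$
Here $q'$ is conjugate to $q$, so $1/q'=1-2/p$.

Call a family **normalized** if
$$(N+N^2R^{-a})^{1/q'}\Big(\sum_c\|F_c\|_p^p\Big)^{1/q}\le1.$$
Let $D(R)$ be the supremum of $\|F\|_p^2$ over all normalized $R$-families. Since $\#\Lambda\lesssim N$, (4) gives $D(R)\lesssim R$. Let $\eta$ be the least nonnegative number such that $D(R)\lessapprox R^\eta$ for all $R\ge1$. **We must show that $\eta=0$.**

### Grouping the caps

Let $1\le\sigma\le R$. Tile $\mathbb R^d$ by half-open boxes with sides $\lambda_j=\max(\ell_j,1/\sigma)$, and let $\mathcal P_\sigma$ be the set of boxes meeting $\Lambda$. For $\tau\in\mathcal P_\sigma$, choose $c_\tau\in\tau\cap\Lambda$ and put $F_\tau=\sum_{c\in\tau\cap\Lambda}F_c$. Define
$$N_\sigma=\prod_j\lambda_j^{-1},\quad T_\sigma=\min(\sigma^2,R),\quad M_\sigma=N_\sigma\Big(\frac\sigma{T_\sigma}\Big)^\theta,\quad Y_\sigma=\Big(\sum_{\tau\in\mathcal P_\sigma}\|F_\tau\|_p^p\Big)^{1/q}.$$
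There are $O(N_\sigma)$ boxes, and each contains $O(N/N_\sigma)$ centres. On the spectrum of $F_\tau$,
$$|\xi_j-c_{\tau,j}|\lesssim\lambda_j\le T_\sigma^{-1/2}\le\sigma/T_\sigma\quad(j\le d),\qquad\big|\xi_n-|\xi'|^2\big|\lesssim1/R.\tag{5}$$

**Lemma 3 (rescaling).** *Every normalized $R$-family satisfies $M_\sigma^{1/q'}Y_\sigma\lessapprox(R/T_\sigma)^\eta$.*

*Proof.* Suppose first that $\sigma\le R^{1/2}$, so that $M_\sigma=\sigma^{d-\theta}=\sigma^{2d-2a}$. Consider the affine change of frequency variables
$$\xi\mapsto\big(\sigma(\xi'-c_\tau),\,\sigma^2L_{c_\tau}(\xi)\big).$$
It multiplies both terms on the right of (3) by $\sigma^2$. So it turns $F_\tau$ into an $R/\sigma^2$-family with lengths $\sigma\ell_j$ and the same $C_0$. All $L^p$ norms change by the same factor. Hence
$$\|F_\tau\|_p^2\le D(R/\sigma^2)\,\big(N\sigma^{-d}+N^2R^{-a}\sigma^{2a-2d}\big)^{1/q'}\Big(\sum_{c\in\tau\cap\Lambda}\|F_c\|_p^p\Big)^{1/q}.$$
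The middle bracket is at most $(N+N^2R^{-a})/M_\sigma$. Taking the $\ell^q$ norm in $\tau$ proves the claim.

Now suppose that $\sigma>R^{1/2}$. By (4) applied to each $F_\tau$, it suffices to check that
$$M_\sigma(N/N_\sigma)^2=N^2N_\sigma^{-1}(\sigma/R)^\theta\le N+N^2R^{-a}.$$
If every $\ell_j\ge1/\sigma$, then $N_\sigma=N$ and the left side is at most $N$. Otherwise $N_\sigma\ge\sigma R^{(d-1)/2}$, and the left side is at most $N^2R^{-a}(\sigma/R^{1/2})^{\theta-1}\le N^2R^{-a}$. ∎

**Lemma 4 (averaging).** *Let $F$ be a normalized $R$-family, and let $v_\tau$, $\tau\in\mathcal P_\sigma$, be probability densities on $\mathbb R^n$. There is a normalized $R$-family $\widetilde F$ with the same centres such that*
$$|\widetilde F|^2=\sum_\tau v_\tau*|F_\tau|^2.$$

*Proof.* Use the Hilbert space $\bigoplus_\tau L^2(v_\tau(y)\,dy;H)$. For $c\in\tau\cap\Lambda$, let $\widetilde F_c(x)$ be the function $y\mapsto F_c(x-y)$, placed in the summand indexed by $\tau$. Translation preserves spectra, and the identity is immediate. Finally,
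$$\|\widetilde F_c\|_p^2=\big\|v_\tau*|F_c|^2\big\|_q\le\|F_c\|_p^2.\qquad∎$$

The same proof works for any partition of $\Lambda$. In particular, for a single probability density $v$, the function $v*|F|^2$ is also of the form $|\widetilde F|^2$.

## 3. Two inequalities imply the theorem

Fix a probability density $w\gtrsim(1+|x|)^{-n-1}$ with spectrum in the unit ball. For example, normalize $|\phi|^2*(1+|x|)^{-n-1}$, where $\phi\ne0$ is a Schwartz function with spectrum in $\{|\xi|\le\frac12\}$. Put $w_s(x)=s^{-n}w(x/s)$.

Given nonnegative quantities $X^{(1)},\dots,X^{(n)}$, write $\operatorname{GM}X=\prod_i(X^{(i)})^{1/n}$ for their geometric mean. For $K\ge1$, call sets $\Lambda_1,\dots,\Lambda_n\subset\mathbb R^d$ **$K$-transverse** if
$$\big|\det\big((y_1,1),\dots,(y_n,1)\big)\big|\ge K^{-d}\qquad\text{for all }y_i\in\Lambda_i.$$
With $R$ and $K$ fixed, define
$$A(s)=\sup\big\|\operatorname{GM}(w_s*|F|^2)\big\|_q.$$
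The supremum is over normalized $R$-families $F^{(1)},\dots,F^{(n)}$ whose sets of centres are $K$-transverse. By the inequalities of Hölder and Young, $A(s)\le D(R)$.

**Proposition 5.** *If $1\le s\le R^{1/2}$, then $A(s)\lessapprox K^C(R/s^2)^{\eta/2}A(s^2)^{1/2}$.*

**Proposition 6.** *If $1\le K\le R^{1/2}$, then $D(R)\lessapprox(R/K^2)^\eta+K^CA(K^2)$.*

*Proof of Theorem 2.* Suppose that $\eta>0$. Take the same $C$ in both propositions and fix an integer $m\ge1+2C/\eta$. Put $s=R^{2^{-m}}$ and $K=s^{1/2}$. Applying Proposition 5 $m$ times gives
$$A(s)\lessapprox A(R)^{2^{-m}}\prod_{j=0}^{m-1}\Big(K^C\big(R/s^{2^{j+1}}\big)^{\eta/2}\Big)^{2^{-j}}\lessapprox R^\eta s^{C-m\eta}.$$
Proposition 6 now gives
$$D(R)\lessapprox R^\eta\big(s^{-\eta}+s^{2C-m\eta}\big)\le2R^{\eta(1-2^{-m})}.$$
This contradicts the minimality of $\eta$. ∎

## 4. Proof of Proposition 5

Let $r\in[2,\infty]$ have conjugate exponent $r'=1+\theta$. Then $n+r'=2q'$. So there is $\beta\in(0,1)$ with
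$$\frac{1-\beta}n=\frac\beta{r'}=\frac1{2q'},\qquad\text{and consequently}\qquad(1-\beta)\frac dn+\frac\beta r=\frac1q.\tag{6}$$

For $\tau\in\mathcal P_\sigma$, let $u_\tau$ be the probability density proportional to
$$\Big(1+\frac{|x'+2c_\tau x_n|}\sigma+\frac{|x_n|}{T_\sigma}\Big)^{-n-1}.$$
It is adapted to a tube of width $\sigma$, length $T_\sigma$ and direction $(-2c_\tau,1)$. For $t>0$ put
$$S_\sigma(t)=\sum_{\tau\in\mathcal P_\sigma}u_\tau*|F_\tau|^t.$$

The next lemma is the step that differs from the Bourgain–Demeter argument.

**Lemma 7.** *Let $1\le s\le R$, and let $F$ be an $R$-family such that $|F|^2$ has spectrum in $\{|\zeta|\le1/s\}$. Let $\sigma$ run over $\{s,2s,4s,\dots\}\cap[s,R]$. There are functions $V_\sigma\ge0$ with*
$$|F|^2\lesssim\sum_\sigma S_\sigma(pd/n)^{1-\beta}\,V_\sigma^\beta,\qquad\|V_\sigma\|_r\lesssim M_\sigma^{1/r'}Y_\sigma^{q/r}.$$

*Proof.* We may assume $F\neq0$.

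**Decomposition.** Fix a smooth function $\psi$ on $\mathbb R^d$, supported in $\{|\zeta'|\le2\}$ and equal to $1$ near the closed unit ball. Put $\psi_\sigma(\zeta')=\psi(\sigma\zeta')-\psi(2\sigma\zeta')$, omitting the second term for the largest $\sigma$. These functions sum to $\psi(s\zeta')$. Hence $|F|^2=\sum_\sigma g_\sigma$, where $\widehat{g_\sigma}=\psi_\sigma\widehat{|F|^2}$. Fix $\sigma$ and write $T=T_\sigma$.

By (5), the multiplier $\psi_\sigma$ annihilates $\langle F_\tau,F_{\tau'}\rangle_H$ unless $|c_{\tau,j}-c_{\tau',j}|\le C_1\lambda_j$ for all $j$, where $C_1=O(1)$. Call such boxes neighbours, and put
$$f_\tau=\sum_{\tau'\text{ a neighbour of }\tau}\langle F_\tau,F_{\tau'}\rangle_H.$$
Each box has $O(1)$ neighbours. Neighbours have comparable densities $u_\tau,u_{\tau'}$, because $|c_\tau-c_{\tau'}|\lesssim\sigma/T$. Therefore
$$\sum_\tau\|f_\tau\|_q^q\lesssim Y_\sigma^q,\qquad\sum_\tau u_\tau*|f_\tau|^{qd/n}\lesssim S_\sigma(pd/n).\tag{7}$$

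By (3) and (5), $|L_{c_\tau}|\lesssim1/T$ on the spectra of $F_\tau$ and of its neighbours. Subtracting, we get $|\zeta_n-2c_\tau\cdot\zeta'|\lesssim1/T$ on the spectrum of $f_\tau$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on a sufficiently large interval about $0$. Then
$$g_\sigma=\sum_\tau k_\tau*f_\tau,\qquad\widehat{k_\tau}(\zeta)=\psi_\sigma(\zeta')\,\chi\big(T(\zeta_n-2c_\tau\cdot\zeta')\big).$$
Explicitly, $k_\tau(x)=\check\psi_\sigma(x'+2c_\tau x_n)\,T^{-1}\check\chi(x_n/T)$. In particular $|k_\tau|\lesssim u_\tau$.

**Overlap.** We claim that each $\zeta$ lies in the support of $\widehat{k_\tau}$ for only $O(N_\sigma\sigma/T)$ boxes $\tau$. For the largest $\sigma$ this is trivial, since then $\sigma/T\ge\frac12$.

For the other $\sigma$, a point of the support has $|\zeta'|\ge1/(2\sigma)$ and $|\zeta_n-2c_\tau\cdot\zeta'|\lesssim1/T$. So $c_\tau$ lies within $O(\sigma/T)$ of a hyperplane determined by $\zeta$. By (5), so does all of $\tau$. These boxes lie in a bounded region, so their total volume is $O(\sigma/T)$. Each has volume $1/N_\sigma$, which proves the claim.

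By Plancherel, the operator $(h_\tau)\mapsto\sum k_\tau*h_\tau$ thus has norm $O((N_\sigma\sigma/T)^{1/2})$ from $\ell^2L^2$ to $L^2$. It has norm $O(N_\sigma)$ from $\ell^\infty L^\infty$ to $L^\infty$. Since $1/r=\theta/r'$, its norm from $\ell^rL^r$ to $L^r$ is
$$\lesssim N_\sigma^{1/r'}(\sigma/T)^{1/r}=M_\sigma^{1/r'}.\tag{8}$$

**Factorization.** For $0\le\operatorname{Re}z\le1$ put
$$\Phi_z=\sum_\tau k_\tau*\Big(\frac{f_\tau}{|f_\tau|}\,|f_\tau|^{q\left((1-z)\frac dn+\frac zr\right)}\Big),$$
where the bracket is $0$ wherever $f_\tau=0$. The $f_\tau$ are bounded, being $L^q$ functions with compact spectrum. So (2) applies to $z\mapsto\Phi_z(x)$ for each $x$.

By (6), $\Phi_\beta=g_\sigma$. By (7) and (8), for all real $y$,
$$|\Phi_{\mathrm iy}|\lesssim S_\sigma(pd/n),\qquad\|\Phi_{1+\mathrm iy}\|_r\lesssim M_\sigma^{1/r'}Y_\sigma^{q/r}.$$
Take $V_\sigma=\int|\Phi_{1+\mathrm iy}|\,d\mu(y)$. The lemma follows from (2) and Minkowski's inequality. ∎

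We use multilinear Kakeya in the following standard form.

**Lemma 8 (ball inflation).** *Let $F^{(1)},\dots,F^{(n)}$ be $R$-families with $K$-transverse centres. Let $U^{(i)}$ be the function $S_{\sigma_i}(pd/n)$ formed from $F^{(i)}$. If $1\le\rho\le\min_iT_{\sigma_i}$, then*
$$\|\operatorname{GM}U\|_{n/d}\lessapprox K^C\|\operatorname{GM}(w_\rho*U)\|_{n/d}.$$

*Proof.* Let $Q=Q'\times I$ be a cube of side $\rho$. For each summand $u_\tau*|F_\tau|^{pd/n}$ of $U^{(i)}$, cover $Q$ by the disjoint tubes
$$\{x:\ x_n\in I,\ x'+2c_\tau x_n\in\Delta\}$$
that meet $Q$, where $\Delta$ runs over a tiling of $\mathbb R^d$ by cubes of diameter $1$. Each tube has volume comparable to $\rho$ and lies in a fixed dilate $Q^*$ of $Q$. It also lies within distance $1$ of a line with direction $(-2c_\tau,1)$.

If $y$ is the difference of two points of one tube, then $u_\tau(\cdot+y)\lesssim u_\tau$. So on each tube the summand is at most a constant times its average over that tube. Hence, on $Q$, the function $U^{(i)}$ is dominated by a function $h_i$ as in (1), with
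$$W_i\lesssim\rho^{-1}\int_{Q^*}U^{(i)}\lesssim\rho^d\inf_Q\,(w_\rho*U^{(i)}).$$
Transversality allows us to take $\nu\gtrsim K^{-d}$ in (1). Since $|Q|=\rho^n$, we obtain
$$\int_Q(\operatorname{GM}U)^{n/d}\lessapprox K^C\int_Q\big(\operatorname{GM}(w_\rho*U)\big)^{n/d}.$$
Sum over a tiling of $\mathbb R^n$ by such cubes. ∎

*Proof of Proposition 5.* By Lemma 4 and the remark after it, each $w_s*|F^{(i)}|^2$ is the squared modulus of a normalized family with the same centres. So it suffices to bound $\|\operatorname{GM}|F|^2\|_q$ when each $|F^{(i)}|^2$ has spectrum in $\{|\zeta|\le1/s\}$.

Apply Lemma 7 to each factor. There are $O((\log2R)^n)$ tuples $(\sigma_1,\dots,\sigma_n)$, and $t\mapsto t^{1/n}$ is subadditive. It therefore suffices to treat one tuple. Write $S,V,M,Y$ for the objects formed from $F^{(i)}$ at scale $\sigma_i$, with $\operatorname{GM}$ taken over $i$. By (6) and Hölder's inequality, the tuple contributes at most a constant times
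$$\|\operatorname{GM}S(pd/n)\|_{n/d}^{1-\beta}\ \operatorname{GM}\big(M^{\beta/r'}Y^{q\beta/r}\big).\tag{9}$$

Put $b=q'/n\in(0,1]$. Then $\frac dn=\frac bq+(1-b)$, or equivalently $\frac{pd}n=2b+(1-b)p$. Every $T_{\sigma_i}$ is at least $s^2$. Lemma 8 with $\rho=s^2$, followed by Hölder's inequality twice, gives
$$\begin{aligned}\|\operatorname{GM}S(pd/n)\|_{n/d}&\lessapprox K^C\big\|\operatorname{GM}\big((w_{s^2}*S(2))^b\,(w_{s^2}*S(p))^{1-b}\big)\big\|_{n/d}\\&\le K^C\,\|\operatorname{GM}(w_{s^2}*S(2))\|_q^b\ \operatorname{GM}\|S(p)\|_1^{1-b}\\&\le K^CA(s^2)^b\,\operatorname{GM}Y^{q(1-b)}.\end{aligned}$$
The last line holds because $S(2)=|\widetilde F|^2$ by Lemma 4, and $\|S(p)\|_1=Y^q$.

Insert this in (9). By (6), the exponent of $A(s^2)$ is $b(1-\beta)=\frac12$, and that of $M$ is $\frac1{2q'}$. The exponent of $Y$ is
$$q\Big((1-b)(1-\beta)+\frac\beta r\Big)=q\Big(1-\frac12-\frac1{2q'}\Big)=\frac12.$$
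By Lemma 3, the expression (9) is therefore
$$\lessapprox K^CA(s^2)^{1/2}\operatorname{GM}\big(M^{1/q'}Y\big)^{1/2}\lessapprox K^CA(s^2)^{1/2}(R/s^2)^{\eta/2}.\qquad∎$$

## 5. Proof of Proposition 6

This is the usual broad–narrow argument. Let $F$ be a normalized $R$-family and put $s=K^2$. The set $\mathcal P_K$ consists of $O(K^d)$ cubes of side $1/K$. Tile $\mathbb R^n$ by cubes $Q$ of side $s$, and let
$$\mathcal S_Q=\Big\{\tau\in\mathcal P_K:\ \|F_\tau\|_{L^p(Q)}\ge K^{-d}\max_{\tau'}\|F_{\tau'}\|_{L^p(Q)}\Big\}.$$
Fix a large $C_2=C_2(d)$. Call $Q$ *narrow* if the points $c_\tau$, $\tau\in\mathcal S_Q$, all lie within $C_2/K$ of one affine hyperplane of $\mathbb R^d$. Otherwise call $Q$ *broad*.

**Broad cubes.** Choose $\tau_1,\dots,\tau_n\in\mathcal S_Q$ so that the points $c_{\tau_i}$ span a simplex of maximal volume. Every altitude of this simplex exceeds $C_2/K$. Otherwise, by maximality, all the $c_\tau$ with $\tau\in\mathcal S_Q$ would lie within $C_2/K$ of the hyperplane of a face.

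It follows that the vectors $(c_{\tau_i},1)$ have determinant at least $(C_2/K)^d$ in absolute value. Also, the barycentric coordinates $\pi_i$ of the simplex have gradients of length at most $K/C_2$. Replacing each $c_{\tau_j}$ by any $y_j\in\tau_j$ multiplies the determinant by $\det(\pi_i(y_j))$. This factor is at least $\frac12$, because $|\pi_i(y_j)-\delta_{ij}|\le\sqrt d/C_2$. So $\tau_1,\dots,\tau_n$ are $K$-transverse.

Each $F_\tau$ has spectrum in a fixed ball, so $F_\tau=\phi*F_\tau$ for a fixed Schwartz function $\phi$. By Cauchy–Schwarz and the lower bound on $w$,
$$\sup_Q|F_\tau|^2\lesssim s^n\inf_Q\,(w_s*|F_\tau|^2).$$
Moreover $\|F\|_{L^p(Q)}\lesssim K^{2d}\|F_{\tau_i}\|_{L^p(Q)}$ for every $i$. Hence
$$\int_Q|F|^p\lesssim K^C\int_Q\prod_{i=1}^n\big(w_s*|F_{\tau_i}|^2\big)^{q/n}.$$
Each $F_\tau$ is a normalized $R$-family, and there are $O(K^{dn})$ possible tuples. Summing gives
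$$\Big(\sum_{Q\text{ broad}}\int_Q|F|^p\Big)^{1/q}\lesssim K^CA(s).\tag{10}$$

**Narrow cubes.** Dilate and translate a fixed Schwartz function to obtain functions $\phi_Q$ with spectrum in $\{|\xi|\le1/s\}$, with $|\phi_Q|\ge1$ on $Q$, and with $\sum_Q|\phi_Q|^p\lesssim1$. We claim that for narrow $Q$,
$$\Big\|\sum_{\tau\in\mathcal S_Q}\phi_QF_\tau\Big\|_p^2\lessapprox K^{(d-1)/q'}\Big(\sum_{\tau\in\mathcal P_K}\|\phi_QF_\tau\|_p^p\Big)^{1/q}.\tag{11}$$
If $d=1$, then $\#\mathcal S_Q=O(1)$, and (11) is the triangle inequality.

Let $d\ge2$. The maps $\xi\mapsto(\xi'-c,L_c(\xi))$ and rotations in $\xi'$ preserve $\xi_n-|\xi'|^2$. Using them, we may assume that $|c_\tau|\lesssim1$ and $|c_{\tau,d}|\lesssim1/K$ for $\tau\in\mathcal S_Q$. Write $\xi''=(\xi_1,\dots,\xi_{d-1})$. On the spectrum of $\phi_QF_\tau$ we then have $\xi_d^2\lesssim K^{-2}$, and so by (5),
$$|\xi''-c_\tau''|\lesssim K^{-1},\qquad\big|\xi_n-|\xi''|^2\big|\lesssim K^{-2}.$$
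A ball of radius $1/K$ in $\mathbb R^{d-1}$ contains $c_\tau''$ for only $O(1)$ boxes $\tau\in\mathcal S_Q$. So for almost every fixed $x_d$, the functions $\phi_QF_\tau$ split into $O(1)$ many $K^2$-families on $\mathbb R^{n-1}$, with all lengths $1/K$ and a larger $C_0$.

Apply Theorem 2 in dimension $d-1$, with $\frac{d-1}2$ in place of $a$. This is allowed because $p\le2+\frac4d<2+\frac4{d-1}$. The bracket $N+N^2R^{-a}$ becomes $2K^{d-1}$. Integrating $p$th powers in $x_d$ proves (11).

The boxes outside $\mathcal S_Q$ contribute $O(\max_\tau\|F_\tau\|_{L^p(Q)})$ to $\|F\|_{L^p(Q)}$. So $\|F\|_{L^p(Q)}^2$ also obeys the bound in (11). Take the $\ell^q$ norm over narrow $Q$. Since $K^{d-1}\le K^{d-\theta}=M_K$, Lemma 3 gives
$$\Big(\sum_{Q\text{ narrow}}\int_Q|F|^p\Big)^{1/q}\lessapprox M_K^{1/q'}Y_K\lessapprox(R/K^2)^\eta.$$
Together with (10), this proves Proposition 6. The proofs of Theorems 2 and 1 are complete. ∎
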